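# Koszul duality for $n$-operads and the Deligne conjecture for dg $n$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a bar–cobar duality for operads over any directed operadic category, including Batanin's $n$-trees for every $n$. We prove that the $n$-operad governing strict $n$-categories is Koszul, and give an explicit recursive formula over $\mathbb Z$ for its minimal model. Its pruned version supplies a differential for the Getzler–Jones $E_n$-operad in all dimensions. We then construct a chain-level action of an $E_{n+1}$-operad on the Hochschild complex of every strict dg $n$-category.

## 1. Introduction

Batanin's $n$-operads [Ba1] describe higher categorical structures by operations whose arities are trees with $n$ levels. Pimenov and Toledo [PT] seek a Koszul duality theory for them, as a source of resolutions and deformation complexes. The obstacle is that maps of $n$-trees need not factor into maps with one nontrivial fibre, so there is no edge-contraction complex.

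### Previous results

- Batanin and Markl [BM2] develop Koszul duality for operadic categories under axioms that fail for $n$-trees when $n\ge2$. Pimenov and Toledo embed 2-trees in a larger operadic category that has elementary factorizations. They do not construct a bar complex or prove a Koszulity theorem.
- For *pruned* trees, Livernet–Richter [LR] and Fresse [F2] construct the Koszul complex of the underlying category. Batanin [Ba2] constructs a topological cofibrant $n$-operad with one cell for each nontrivial pruned tree. Pruned trees do not see whiskering, so they describe $E_n$-algebras rather than $n$-categories.
- Getzler and Jones [GJ] proposed a cofibrant chain $E_n$-operad generated by the Fox–Neuwirth cells. Tamarkin showed that their differential fails on certain "bad cells". Markl [M1] proved, for $n=\infty$, that a correct differential exists. He computed it on two bad cells and left a general formula open.
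- The higher Deligne conjecture is known $\infty$-categorically [Lu, §5.3]. At chain level, Batanin and Davydov [BD] treat the Davydov–Yetter complex of a monoidal category. Panero and Shoikhet [PS] conjecture an $E_3$-structure on the full deformation complex. Shoikhet [Sh] constructs a contractible $\Theta_n$-coloured $(n+1)$-operad. He announces its action on the Hochschild complexes of dg $n$-categories, but defers that action to later papers.

### Results

Directed operadic categories are defined in §2, and bar complexes and Koszulity in §3.

**Theorem A (duality).** *Let $P$ be a reduced dg operad over a directed operadic category.*

1. *Over any commutative ring, $P$ has an explicit functorial quasi-free resolution $\Omega BP\to P$, generated by its desuspended bar complex.*
2. *Over a field, $B$ and $\Omega$ are inverse equivalences between the homotopy categories of reduced operads and of homotopy cooperads. Moreover $P$ has a minimal model, and every minimal model is generated by $s^{-1}H(BP)$.*

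**Theorem B (Koszulity).** *For every $n\ge1$, the terminal $n$-operad is Koszul. Over $\mathbb Z$ it has a minimal model $M_n$ with exactly one generator $m_T$ for each nonlinear $n$-tree $T$, of degree $\#\mathrm{edges}(T)-n-1$. The differential is given by formula (4.2), which involves no choices.*

*The same formula gives a minimal model $M_n^{\rm pr}$ over pruned trees. Its symmetrisation $J_n$ is a cofibrant $E_n$-operad generated by the Fox–Neuwirth cells.*

**Theorem C (Deligne conjecture).** *There is an explicit dg operad $\mathcal Q_n$, with a quasi-isomorphism $J_{n+1}\to\mathcal Q_n$, that acts on the Hochschild complex of every strict dg $n$-category over any commutative ring.*

For $n=2$, Theorem C proves the Panero–Shoikhet conjecture for strict monoidal dg categories (§6.4).

The idea behind Theorems A and B is to avoid edge contraction. An element of a free operad always has a well-defined root vertex. This lets us lift a resolution of one right module to a resolution of the operad. The use of right modules in Koszul duality is classical [F1], and the recursion follows the pattern of homological perturbation theory and of Anick's resolution.

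**Scope.** As in [BM2], our $n$-operads have no nullary operations. Formula (4.2) is a terminating recursion, and we do not claim a non-recursive closed formula of the kind Markl asks for. Theorem C concerns strict $n$-categories.

Throughout, complexes are homologically graded over a commutative ring $\Bbbk$, and the Koszul sign rule applies.

## 2. Directed operadic categories

An operadic category [BM1] assigns to each object $T$ a finite ordered set $|T|$. To each map $\sigma:T\to S$ it assigns a function $|T|\to|S|$ and fibres $\sigma^{-1}(i)$ for $i\in|S|$. We assume there is a single chosen terminal object $U$. We use the following axioms.

- The fibres of an identity are $U$, and the fibre of $T\to U$ is $T$.
- For $T\xrightarrow{\sigma}S\xrightarrow{\tau}S'$ and $j\in|S'|$, there is a functorial map $\sigma_j:(\tau\sigma)^{-1}(j)\to\tau^{-1}(j)$.
- Taking fibres over $j$ and then over $i\in|\tau^{-1}(j)|$ is the same as taking fibres over $i$, both for objects and for maps.

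**Definition.** The category is *directed* if it has a function $e$ from objects to $\mathbb N$, with $e(U)=0$, such that:

- **(D1)** if $\sigma:T\to S$ is not an identity, then $e(S)<e(T)$;
- **(D2)** if $S\ne U$, then every fibre $F$ of $\sigma:T\to S$ has $e(F)<e(T)$.

For a collection of complexes $P(T)$, put $P(\sigma)=\bigotimes_{i\in|S|}P(\sigma^{-1}(i))$. An *operad* has a unit $1\in P(U)$ and compositions $P(S)\otimes P(\sigma)\to P(T)$. Applying these to the maps $\sigma_j$ gives products
$$P(\tau)\otimes P(\sigma)\to P(\tau\sigma),\qquad x\otimes y\mapsto x\cdot y .$$
The original compositions are the case $S'=U$. The operad axioms say that these products are associative and unital. We call $P$ *reduced* if $P(U)=\Bbbk\cdot1$.

A *right $P$-module* is a collection $E$ with associative unital products $E(S)\otimes P(\sigma)\to E(T)$. The free module on a graded collection $V$ is
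$$(V\circ P)(T)=\bigoplus_{\sigma:T\to S}V(S)\otimes P(\sigma).$$
Replacing $P(U)$ by $0$ gives a submodule $\overline P\subset P$. Generating collections will always satisfy $V(U)=0$.

**Lemma 2.1.** *The free operad $F=F(V)$ is given by $F(U)=\Bbbk$ and $\overline F=V\circ F$.*

*Proof.* By (D2), these equations define $F(T)$ by induction on $e(T)$. Define composition by the same induction:
$$1\cdot y=y,\qquad (v\otimes x)\cdot y=v\otimes(x\cdot y).$$
Associativity for an element $v\otimes x$ reduces to $(x\cdot y)\cdot z=x\cdot(y\cdot z)$. By the fibre axioms, this is associativity in each fibre over the arity of $v$, and these fibres have smaller $e$. The unit axioms follow in the same way.

A map $f:V\to P$ has the unique multiplicative extension $f(v\otimes x)=f(v)\cdot f(x)$. It is an operad map by associativity in $P$. ∎

We call $v$ the *root* of $v\otimes x$. An operad is *quasi-free* if it has the form $M=(F(V),d)$. The component $d_V:V(T)\to V(T)$ of $d$ is its *linear part*, and $M$ is *minimal* if $d_V=0$. On $\overline M=V\circ M$ we write $d=d_0+d_1$, where
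$$d_0(v\otimes x)=d_Vv\otimes x+(-1)^{|v|}v\otimes dx,\qquad d_1(v\otimes x)=(dv-d_Vv)\cdot x. \tag{2.1}$$
By (D1), $d_1$ strictly lowers the value of $e$ at the root. A module differential $\partial$ on $V\circ P$, with $P$ reduced, splits in the same way as $\partial_0+\partial_1$.

## 3. Koszul duality

We use the following form of the perturbation lemma.

**Lemma 3.1.** *Let $(N,d=d_0+d_1)$ and $(L,\partial=\partial_0+\partial_1)$ be complexes with $d_0^2=0$. Suppose that $\iota:L\to N$, $\pi:N\to L$ and $G:N\to N$ satisfy*
$$d_0\iota=\iota\partial_0,\quad \pi d_1=\partial_1\pi,\quad \pi\iota=1,\quad \pi G=0,\quad d_0G+Gd_0=1-\iota\pi,$$
*and that $Gd_1$ is nilpotent. Put $R=\sum_{j\ge0}(-Gd_1)^j$. Then*
$$\pi R=\pi,\qquad dR\iota=R\iota\partial,\qquad dRG+RGd=1-R\iota\pi .$$

*Proof.* The first identity follows from $\pi G=0$. Put $D=d_0+\iota\partial_1\pi$. Since $d^2=d_0^2=0$, we have $-d_0d_1=d_1d$. Therefore
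$$D(1+Gd_1)=d_0+\iota\pi d_1+(1-\iota\pi-Gd_0)d_1=(1+Gd_1)d,$$
and so $dR=RD$. Now $D\iota=\iota\partial$ gives the second identity. Finally $DG=d_0G$ gives
$$dRG+RGd=R(1-\iota\pi+Gd_1)=1-R\iota\pi.\qquad\blacksquare$$

**Theorem 3.2 (lifting).** *Let $P$ be reduced, and let $\alpha:(V\circ P,\partial)\to\overline P$ be a map of dg right modules. Suppose that in each arity we have a chain map $b$ and a homotopy $h$ with*
$$\alpha b=1,\qquad \partial h+h\partial=1-b\alpha,\qquad \alpha h=0 .$$
*Let $\varepsilon:F(V)\to P$ be the operad map extending $\alpha|_V$. Then the formulas below define a differential $d$ on $M=F(V)$, with the same linear part $d_V$ as $\partial$. They also define chain maps $\beta:P(T)\to M(T)$ and homotopies $H$. The map $\varepsilon$ is a chain map, and*
$$\varepsilon\beta=1,\qquad dH+Hd=1-\beta\varepsilon,\qquad\varepsilon H=0. \tag{3.1}$$
*In arity $U$ put $\beta=1$ and $H=0$. On the summand indexed by a map with $r$ fibres, put*
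$$\pi=1\otimes\varepsilon^{\otimes r},\qquad \iota=1\otimes\beta^{\otimes r},\qquad G=\sum_{i=1}^r1\otimes(\beta\varepsilon)^{\otimes(i-1)}\otimes H\otimes1^{\otimes(r-i)}. \tag{3.2}$$
*Then, with $R$ as in Lemma 3.1,*
$$dv=d_Vv+R\iota\,\partial_1v,\qquad \beta=R\iota b,\qquad H=R(G+\iota h\pi). \tag{3.3}$$

*Proof.* We induct on $e(T)$, proving also that $\pi dv=\partial v$. Fix $T\neq U$. By (D2), the maps (3.2) are already defined in arity $T$, and so is $d_0$. By (3.1) for the fibres,
$$d_0\iota=\iota\partial_0,\quad\pi d_0=\partial_0\pi,\quad\pi\iota=1,\quad\pi G=0,\quad d_0G+Gd_0=1-\iota\pi.$$

Let $N\subset M(T)$ and $L\subset(V\circ P)(T)$ be the sums over non-identity maps. Every generator occurring in $N$ has smaller $e$. Hence $d$ is already defined on $N$ by the Leibniz rule, and $d^2=0$ there. The identity $\pi dv=\partial v$ for the roots gives $\pi d_1=\partial_1\pi$ on $N$. So Lemma 3.1 applies to $N$ and $L$.

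For $v\in V(T)$ we have $\partial_1v\in L$, so (3.3) defines $dv$, and $\pi dv=\partial v$. The equation $\partial^2v=0$ says that $d_V^2v=0$ and $\partial_1d_Vv+\partial\partial_1v=0$. Thus
$$d^2v=d_V^2v+R\iota(\partial_1d_Vv+\partial\partial_1v)=0 .$$

Now $\pi$ and $\varepsilon=\alpha\pi$ are chain maps on all of $M(T)$, and Lemma 3.1 applies to $M(T)$ and $(V\circ P)(T)$. It shows that $\beta$ is a chain map, that $\varepsilon\beta=\alpha b=1$, and that $\varepsilon H=\alpha h\pi=0$. Finally,
$$dH+Hd=1-R\iota\pi+R\iota(1-b\alpha)\pi=1-\beta\varepsilon.\qquad\blacksquare$$

### The bar construction

For $T\ne U$ define
$$BP(T)=\bigoplus_{T\xrightarrow{\sigma_1}\cdots\xrightarrow{\sigma_r}U}sP(\sigma_r)\otimes\cdots\otimes sP(\sigma_1),$$
summed over chains of non-identity maps. The differential is the usual bar differential, that is, the internal differential plus the signed sum of products of neighbours.

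A *homotopy cooperad* is a graded collection $C$ with a square-zero derivation of degree $-1$ on $F(s^{-1}C)$. We write $\Omega C$ for the resulting operad. Morphisms are maps of these operads. Weak equivalences are morphisms whose linear part is a quasi-isomorphism. These are the usual definitions for ordinary operads.

If $P$ is concentrated in degree $0$, then $BP(T)$ lies in degrees at most $e(T)$. As in the classical theory, we call $P$ *Koszul* if the homology of each $BP(T)$ is concentrated in degree $e(T)$.

*Proof of Theorem A.* (1) Put $V=s^{-1}BP$. The standard bar resolution of the right module $\overline P$ has underlying module $V\circ P$, with elements $p[x_1|\cdots|x_r]y$. Put $\alpha(p[\,]y)=p\cdot y$ and $b(p)=p[\,]1$. Let $h$ be the extra degeneracy, which moves $y$ inside the bracket and vanishes when $y$ lies over an identity map. These data satisfy the hypotheses of Theorem 3.2 and are natural in $P$. So (3.3) makes $BP$ a homotopy cooperad, with a natural quasi-isomorphism $\Omega BP\to P$.

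(2) Let $M=(F(V),d)$. We claim that the projection $s^{-1}BM\to(V,d_V)$ is a quasi-isomorphism. The leftmost factor of a bar element lies in $\overline M=V\circ M$. Filter by $e(S)$, where $S$ is the arity of its root. The graded piece for $S$ is $V(S)$ tensored with the one-sided bar complex of the free module on one generator in arity $S$. In arity $T$, that complex is $\Bbbk$ if $S=T$, and is otherwise contractible by an extra degeneracy. The filtration is finite, so the claim follows.

By the Künneth formula, $B$ preserves quasi-isomorphisms. By the claim, the linear part of a quasi-isomorphism of quasi-free operads is therefore a quasi-isomorphism. The converse follows by induction on $e(T)$, using the same filtration on $V\circ M$. Together with the natural map $\Omega BP\to P$, this gives the equivalence of homotopy categories.

To build a minimal model, suppose it is constructed below $e(T)$, so that we have a map $N\to P(T)$ from the decomposables. Adjoin generators in arity $T$ that kill a basis of the homology of its mapping cone. For any minimal model, the claim gives $V\cong s^{-1}H(BP)$. ∎

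In particular, over a field, $P$ is Koszul exactly when it has a quasi-free resolution with each $V(T)$ concentrated in degree $e(T)-1$.

## 4. The operad of $n$-categories is Koszul

An *$n$-tree* is a chain $T_n\to\cdots\to T_1\to T_0=\{*\}$ of order-preserving maps of nonempty finite ordered sets, called parent maps. A morphism is a family of surjections that commutes with the parent maps and weakly preserves the order on each set of siblings. We put $|T|=T_n$. The fibre over a top vertex is the preimage of its path to the root, and $U$ is the linear tree.

This operadic category $\mathsf T_n$ is the constant-free part of Batanin's category of $n$-trees. Its variant $\mathsf T_n^{\rm pr}$ consists of the *pruned* trees, whose leaves all have level $n$. It has the same morphisms, but its fibres are pruned.

Both categories are directed by
$$e(T)=\sum_{\ell}(|T_\ell|-1)=\#\mathrm{edges}(T)-n.$$
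Indeed, a levelwise bijective morphism is an identity. If $S\neq U$, each fibre of $T\to S$ misses a vertex of $T$. The *terminal $n$-operad* is the constant operad $P(T)=\Bbbk$.

### 4.1. The Koszul complex

In this subsection $T$ is a planar rooted tree of any height. Let $E(T)$ be its set of non-root vertices, and put
$$X_T=\{x\in\mathbb R^{E(T)}: x_a\le x_b\text{ for all siblings }a<b\}.$$
A point $x$ assigns to each vertex the vector of coordinates along its path from the root. Identify vertices with equal vectors and order them lexicographically. This gives a morphism $\sigma:T\to S$.

The points giving a fixed $\sigma$ form a linearly embedded copy of the interior of $X_S$. So $X_T$ is decomposed into relatively open convex cones indexed by the maps out of $T$. The closure of the cell $\sigma$ is the union of the cells $\tau\sigma$. Let
$$K(T)=\bigoplus_{\sigma:T\to S}\Lambda^{\rm top}\,\mathbb Z^{E(S)}$$
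be the cellular Borel–Moore complex.

A codimension-one face of $X_S$ merges two adjacent siblings $a<b$ into a vertex $c$ and shuffles their children. The outward normal coordinate is $x_a-x_b$. So the corresponding component of the differential is
$$a\wedge b\wedge\omega\longmapsto c\wedge\omega .$$

We now define a contraction. Let $u$ be the leftmost leaf of $T$, and let $T'=T\setminus u$. Fix a cell $\sigma':T'\to S'$ with orientation $\omega$. Let $c_1<\dots<c_m$ be the children in $S'$ of the image of the parent of $u$. There are two kinds of cells of $X_T$ over $\sigma'$.

- The cells $w_j$, in which $u$ is merged with $c_j$. They are oriented by $\omega$.
- The cells $g_j$, in which $u$ is a new vertex with exactly $j$ siblings to its left. They are oriented by $u\wedge\omega$.

If $u$ is an only child in $T$, these cells are $w_1,\dots,w_m$ and $g_0,\dots,g_m$. If the next sibling of $u$ maps to $c_k$, they are $w_1,\dots,w_k$ and $g_0,\dots,g_{k-1}$. In both cases put
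$$h^u(w_j)=g_0+\dots+g_{j-1},\qquad h^u(g_j)=0 .$$
When $u$ is an only child, define $\mathrm{cyl}:K(T')\to K(T)$ by $\sigma'\mapsto g_0+\dots+g_m$. Let $\mathrm{pr}:K(T)\to K(T')$ send each $g_m$ to its $\sigma'$ and kill the other cells. For nonlinear $T$ define
$$h_T=\begin{cases}h^u&\text{if $u$ has a sibling},\\ h^u-\mathrm{cyl}\circ h_{T'}\circ\mathrm{pr}&\text{otherwise.}\end{cases}\tag{4.1}$$
In the second case $T'$ is again nonlinear, so the recursion terminates.

**Lemma 4.1.** *For nonlinear $T$, we have $\partial h_T+h_T\partial=1$ on $K(T)$.*

*Proof.* The cells $w_j$ span a subcomplex $\Gamma$. The closure of $w_j$ is the graph of the function $x_{c_j}$ on $X_{S'}$. The chain $h^uw_j$ is the fundamental chain of the region below this graph, which is a copy of $\mathbb R_{\le0}\times X_{S'}$. Taking its boundary gives $\partial h^u+h^u\partial=1$ on $\Gamma$. Since $(h^u)^2=0$, the same identity holds on the subcomplex $\Gamma\oplus h^u\Gamma$.

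If $u$ has a sibling, this subcomplex is all of $K(T)$. Otherwise
$$K(T)=(\Gamma\oplus h^u\Gamma)\oplus\mathrm{cyl}\,K(T').$$
Here $\mathrm{cyl}(\sigma')$ is the fundamental chain of $\mathbb R\times X_{S'}$, so $\partial\,\mathrm{cyl}=-\mathrm{cyl}\,\partial$. The map $\mathrm{pr}$ is the projection onto the second summand, and $h^u$ vanishes on that summand. The result follows by induction. ∎

### 4.2. The minimal model

Work over $\mathsf T_n$ or $\mathsf T_n^{\rm pr}$, and let $P$ be the terminal operad over $\mathbb Z$. For $T\ne U$, let $V(T)=\Lambda^{\rm top}\mathbb Z^{E(T)}$, placed in degree $e(T)-1$, with generator $m_T$.

Up to a shift, $(V\circ P)(T)$ is the quotient of $K(T)$ by the cell $o$ of the map $T\to U$. The differential is defined by postcomposition, so it is a differential of right modules. Let $\alpha(x)$ be the coefficient of $o$ in the boundary of $x$ in $K(T)$. Put $b(1)=h_T(o)$ and $h=h_T$.

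By Lemma 4.1 these data satisfy the hypotheses of Theorem 3.2; the identity $\alpha h=0$ holds for degree reasons. We obtain a minimal resolution of $P$, with
$$\boxed{\;d\,m_T=\sum_{j\ge0}(-Gd_1)^j\,\iota\,\partial m_T,\qquad H=\sum_{j\ge0}(-Gd_1)^j\,(G+\iota h_T\pi),\qquad\beta(1)=\iota h_T(o).\;}\tag{4.2}$$
Here $d_1$, $G$, $\iota$ and $\pi$ are given by (2.1) and (3.2). The sums have at most $e(T)$ terms, and the right side of the first formula involves only smaller trees.

By Theorem A, over every field the homology of $BP(T)$ is one-dimensional and lies in degree $e(T)$. Since $BP(T)$ is a finite complex of finitely generated free abelian groups, its integral homology is $\mathbb Z$ in that degree. This proves Theorem B apart from the statement about $J_n$.

**Lemma 4.2.** *Let $M$ be $M_n$ or $M_n^{\rm pr}$. If $Q\to P$ is a quasi-isomorphism of operads, with $Q$ not necessarily reduced, then $\varepsilon:M\to P$ lifts to $Q$.*

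*Proof.* If $e(T)=1$, send $m_T$ to a cycle over $\varepsilon(m_T)$. If $e(T)>1$, the image of $dm_T$ is already defined by induction. It is a cycle mapping to zero in $P$, hence a boundary. Send $m_T$ to a primitive. ∎

**Example.** Write a 2-tree as the list of the numbers of children of its level-one vertices. With suitable orientations,
$$d\,m_{(1,1)}=m_{(2)}\big(m_{(1,0)},m_{(0,1)}\big)-m_{(2)}\big(m_{(0,1)},m_{(1,0)}\big).$$
This is the interchange law. Its first term is indexed by the unfactorizable map in the introduction of [PT]. The two monomials span degree $0$ in this arity, so every minimal model has a cubic term. A theory with quadratic differentials is therefore impossible over $n$-trees themselves.

**Homotopy $n$-categories.** Fix a strict $(n-1)$-category and complexes $A(a,b)$ for its pairs of parallel $(n-1)$-cells. They have an endomorphism $n$-operad $\mathrm{End}_A$ [Ba1, Ta]. A map $P\to\mathrm{End}_A$ is a dg $n$-category structure without identity $n$-cells.

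A map $M_n\to\mathrm{End}_A$ is the homotopy version, with one operation and one finite equation for each nonlinear tree. In characteristic zero, the standard construction for quasi-free resolutions [M2] turns (4.2) into an $L_\infty$-algebra whose Maurer–Cartan elements are these structures. Its $r$-th bracket is read off from the monomials with $r$ vertices.

## 5. The Getzler–Jones operad

This section uses the covering method of Berger [Be] and Batanin [Ba2]. We give the argument because §6 needs it too.

A *labelling* $\mu$ of a finite set $I$ gives each pair of distinct elements an orientation and a level $p\in\{0,\dots,n-1\}$, written $i\to_pj$. Put $\mu\le\nu$ if, for each pair, either the labels agree or the level in $\mu$ is strictly greater. Substitution makes labellings an operad in posets. The labellings whose orientation is a total order form Berger's complete graph operad $\mathcal K_n$, whose nerve is an $E_n$-operad [Be].

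A pruned tree with top vertices $I$ determines a labelling, and is determined by it. Here $i\to_pj$ means that $i<j$ and their last common ancestor has level $p$. A surjection $|T|\to|S|$ comes from a morphism exactly when each pair with distinct images has its $S$-label $\le$ its $T$-label. The fibres carry the restricted labellings [Ba2].

**Lemma 5.1.** *If $\mu$ has no oriented cycle of constant level, then the poset of labelled pruned trees $T\ge\mu$ is contractible.*

*Proof.* We may assume $|I|\ge2$. The interiors of the cones $X_T$ are the Fox–Neuwirth cells of the configuration space in $(\mathbb R^n)^I$. Number the coordinates $0,\dots,n-1$. The cells with $T\ge\mu$ form the open set $W$ defined by the following condition for each $i\to_pj$ in $\mu$:
$$x_i^p<x_j^p,\quad\text{or}\quad x_i^q\ne x_j^q\ \text{ for some }q<p .$$

Include the cells with collisions, divide by translations, and intersect with the unit sphere. This gives a regular cell decomposition, because each nonzero closed cone is convex and is not a linear subspace. An open union of cells in a regular cell complex is homotopy equivalent to its poset of cells. So it suffices to contract $W$.

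Choose $z^p\in\mathbb R^I$ with $z_i^p<z_j^p$ whenever $i\to_pj$. Move $x^{n-1}$ linearly to $z^{n-1}$, then $x^{n-2}$ to $z^{n-2}$, and so on. While $x^p$ moves, the conditions of higher level already hold, those of level $p$ are preserved, and those of lower level are unaffected. ∎

Suppose a complex $C$ has a basis whose elements $w$ carry labellings $\mu(w)$ as in Lemma 5.1. Suppose also that each $C_T=\operatorname{span}\{w:\mu(w)\le T\}$ is a subcomplex. Then
$$\operatorname{hocolim}_TC_T\longrightarrow C\quad\text{is a quasi-isomorphism.}\tag{5.1}$$
Indeed, in each internal degree the simplicial direction of the homotopy colimit is the sum over $w$ of the chains on the poset $\{T\ge\mu(w)\}$.

A symmetric operad $Q$ gives a $\mathsf T_n^{\rm pr}$-operad $T\mapsto Q(|T|)$. Symmetrisation is the left adjoint of this functor. Hence $J_n=\operatorname{Sym}M_n^{\rm pr}$ is quasi-free on the free $\Sigma$-orbits of the $m_T$. These are attached in order of $e(T)$, so $J_n$ is cofibrant. The one-vertex terms of (4.2) all come from $j=0$, and they form the Fox–Neuwirth differential.

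**Proposition 5.2.** *Let $Q\to\mathrm{Com}$ be a map of dg symmetric operads. Let $Q_T\subset Q(|T|)$ be a $\mathsf T_n^{\rm pr}$-suboperad such that all maps $Q_T\to\Bbbk$ and $\operatorname{hocolim}_TQ_T\to Q(I)$ are quasi-isomorphisms. Then there is a quasi-isomorphism $J_n\to Q$.*

*Proof.* Lemma 4.2 gives a map $M_n^{\rm pr}\to(Q_T)$. It is a quasi-isomorphism in each arity, and it induces a map $J_n\to Q$.

A monomial $w\in J_n(I)$ has a labelling $\mu(w)\in\mathcal K_n(I)$, obtained by substituting the labellings of its vertices. Suppose $w$ has root $m_S$, branches $w_s$, and associated surjection $\sigma:I\to|S|$. Then $\mu(w)\le T$ exactly when $\sigma$ is a morphism $T\to S$ and $\mu(w_s)\le\sigma^{-1}(s)$ for all $s$.

By Lemma 2.1 and induction, the monomials with $\mu(w)\le T$ span a copy of $M_n^{\rm pr}(T)$. By (5.1), the map $J_n(I)\to Q(I)$ is therefore a homotopy colimit of quasi-isomorphisms. ∎

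Apply this with $Q$ the normalized chains on the nerve of $\mathcal K_n$, and $Q_T$ the chains on $\{\mu\le T\}$. This poset has a maximum, and (5.1) applies if we label each simplex by its largest vertex. Thus $J_n$ is an $E_n$-operad, which completes the proof of Theorem B. ∎

## 6. The Deligne conjecture

A *strict dg $n$-category* $A$ is a strict $n$-category in which the $n$-cells between two parallel $(n-1)$-cells $a,b$ form a complex $A(a,b)$. The compositions are bilinear chain maps and the identities are $0$-cycles. Write $*_p$, for $1\le p\le n$, for composition along $(p-1)$-cells.

A *grid* of size $l=(l_1,\dots,l_n)\in\mathbb N^n$ is a pasting diagram whose tree has $l_p$ children at each vertex of level $p-1$. It is an $l_1\times\dots\times l_n$ array of $n$-cells, composable by $*_p$ in direction $p$, together with its lower cells. By the interchange laws, its composite can be computed by blocks in any order.

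The part of a grid below dimension $n$ is its *frame*. A frame determines the source and target $s_u,t_u$ of each entry, and the total source and target $s,t$. Put
$$Y^l=\prod_{\text{frames of size }l}\operatorname{Hom}\Big(\bigotimes_uA(s_u,t_u),\,A(s,t)\Big).$$
This is an $n$-fold cosimplicial complex. In direction $p$, the inner cofaces compose adjacent layers, the outer cofaces compose the value with the first or last layer, and the codegeneracies insert identities. The *Hochschild complex* is its normalized product totalization
$$CH(A)=\operatorname{Hom}_{\Delta^n}(\delta,Y),\qquad\delta^l=N_*\Delta^{l_1}\otimes\dots\otimes N_*\Delta^{l_n}.$$

### 6.1. Composing brick diagrams

Draw a grid in $\mathbb R^n$ by choosing $l_p$ real numbers, called *walls*, in each direction $p$. The entries sit at the *nodes*, the points all of whose coordinates are walls.

A *box* is a product of closed intervals, possibly points, whose endpoints are not walls. A box $B$ cuts out a subgrid. Let $A(B)$ be the complex of $n$-cells from the total source of this subgrid to its total target.

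Disjoint boxes can be staggered like bricks, as in the 2-nets of [PT], so they need not form a globular pasting diagram. They can nevertheless be composed.

**Lemma 6.1.** *Let $B_1,\dots,B_r\subset B$ be disjoint boxes containing all the nodes of $B$. There is a canonical chain map*
$$\mathrm{ev}:A(B_1)\otimes\dots\otimes A(B_r)\to A(B).$$
*It is associative: evaluating a family inside $B_j$ and then evaluating in $B$ is the same as evaluating the refined family in $B$.*

*Proof.* Write $\bar B$ for the projection of a box to the first $n-1$ coordinates. A *column* is a choice of one wall in each of these directions. A *state* assigns to each column of $B$ a height, meaning a gap between walls in direction $n$. All $(n-1)$-cells in a column are parallel, so every state is a composable array of $(n-1)$-cells.

If $\bar B_i$ meets $\bar B_j$, then one of the two boxes lies below the other. Choose a total order in which the lower box of each such pair comes first. Start in the bottom state and process the boxes in this order. When we reach $B_j$, every column in $\bar B_j$ is at the bottom of $B_j$. Raise these columns to its top.

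To realize this step, cut $\bar B$ into $3^{n-1}$ blocks along the faces of $\bar B_j$. Put $a_j\in A(B_j)$ in the middle block and identities in the others, and compose. This whiskering of $a_j$ is an $n$-cell from the composite of the old state to that of the new one. Define $\mathrm{ev}$ as the $*_n$-composite of these cells. For $r=0$ it is an identity.

Any two allowed orders differ by transpositions of consecutive boxes with disjoint projections. Such boxes are separated by a hyperplane in some direction $p<n$. Their whiskerings then have the forms $a'*_p1$ and $1*_pa''$, which commute by interchange. So $\mathrm{ev}$ is independent of the order.

Whiskering preserves $*_n$ and identities, and an iterated whiskering is a whiskering. Inserting an allowed order for a family inside $B_j$ at the position of $B_j$ gives an allowed order for the refined family. This proves associativity. ∎

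### 6.2. The operad

Recall the lattice path operad $\mathcal L$ of Batanin and Berger [BB]. An element of $\mathcal L(k_1,\dots,k_m;l)$ is a word with $l$ bars in which each letter $j\in\{1,\dots,m\}$ occurs $k_j+1$ times. To form $x\circ_jy$, split $y$ at its $k_j$ bars and substitute the pieces for the successive occurrences of $j$. The unary operations form the category $\Delta$.

Consider an $n$-tuple of words, that is, an operation of $\mathcal L^n$.

- Letters $i,j$ are *separated in direction $p$* if, in word $p$, all occurrences of one precede all occurrences of the other.
- The letter $i$ is *small for $j$* if no word has a $j$ between two $i$'s.

Let $\mathcal N\subset\mathcal L^n$ consist of the tuples in which, for each pair of letters, either the two are separated in some direction or one is small for the other. These conditions survive deleting or doubling occurrences, so $\mathcal N$ is a suboperad.

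For $n=1$ this is the operad underlying the McClure–Smith proof of Deligne's conjecture [MS, BB]. In general, $(12,\dots,12)$ is the pattern of the cup product. The pattern $(121,\dots,121)$ is the $n$-dimensional brace, which also guides the construction in [Sh].

**Proposition 6.2.** *$Y$ is an $\mathcal N$-algebra.*

*Proof.* Place the symbols of word $p$ in order on the $p$-th axis, with the bars as walls. The occurrences of $j$ span a box $B_j$ and divide it into a $k_j^1\times\dots\times k_j^n$ array of *compartments*.

If $i$ is small for $j$ and the two are not separated, every word has the pattern $j\cdots j\,i\cdots i\,j\cdots j$ in these letters. So any two boxes are disjoint, or one lies in the interior of a compartment of the other.

Let cochains $f_j$ and a grid be given. Surround each node by a tiny box, whose value is the entry at that node. Then assign values working outwards. The value of a compartment of $B_j$ is $\mathrm{ev}$ of the maximal boxes in its interior. These values form a grid of size $k_j$, and applying $f_j$ gives the value of $B_j$, an element of $A(B_j)$. Finally, apply $\mathrm{ev}$ to the outermost boxes.

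This construction is equivariant and unital, and its unary operations give the cosimplicial structure. It remains to check composition.

Draw $x\circ_jy$ by placing the pieces of $y$ very near the corresponding occurrences of $j$. Slightly enlarge $B_j$ to a box $B_j^+$, and slightly shrink each compartment $c$ to a box $c^-$. Inside $B_j^+$ we now see the configuration $y$, with the boxes $c^-$ in place of its nodes.

The evaluations in this picture agree with those for $y$ on the grid of compartments. The allowed orders are the same, and the whiskerings use only composites of blocks, which are also the same. By the associativity in Lemma 6.1, we may erase the auxiliary boxes $c^-$ and $B_j^+$. What remains is the definition of the action of $x\circ_jy$. ∎

For a set of letters $I$, let $N(I;l)$ be the normalized chain complex of the multisimplicial set $(k_i)_{i\in I}\mapsto\mathcal N((k_i);l)$. Put
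$$\mathcal Q_n(I)=\operatorname{Hom}_{\Delta^n}(\delta,N(I;\bullet)).$$
This is the *condensation* of $\mathcal N$. By [BB, §1], the condensation of a coloured operad is an operad, and it acts on $\operatorname{Hom}(\delta,Y)$ for every algebra $Y$. Hence $\mathcal Q_n$ acts on $CH(A)$. Taking $Y$ constant gives an augmentation $\mathcal Q_n\to\mathrm{Com}$.

### 6.3. Its homotopy type

Give $x\in\mathcal N$ a labelling $\mu(x)$ with levels $0,\dots,n$.

- If $i,j$ are separated, take the largest separating direction $p$, and put $i\to_pj$ when $i$ comes first in word $p$.
- Otherwise, put $i\to_0j$ when $B_i\subset B_j$.

There is no oriented cycle of constant level. Deleting occurrences can only lower $\mu$, and doubling them preserves it. Hence $\mu(x\circ_jy)\le\mu(x)\circ_j\mu(y)$.

For a pruned $(n+1)$-tree $T$ with top vertices $I$, let $N_T(l)\subset N(I;l)$ be spanned by the tuples with $\mu(x)\le T$. Explicitly, for each $i\to_pj$ in $T$ we require:

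- if $p\ge1$, that $i$ precedes $j$ in word $p$, or that they are separated in some direction $q>p$;
- if $p=0$, that they are separated in some direction, or that $i$ is small for $j$.

**Lemma 6.3.** *The augmentation $N_T(l)\to\Bbbk$ is a quasi-isomorphism.*

*Proof.* Let $m=|I|$. A point of the realization of $\mathcal L(\bullet,\dots,\bullet;l)$ is a word with weights on the occurrences, totalling $1$ for each letter. Occurrences of weight zero are deleted, and adjacent equal letters are merged. Equivalently, it is a colouring of $[0,m]$ by finitely many intervals, each colour having total length $1$, together with $l$ weakly increasing marked points (compare [MS, Prop. 12.7]).

Our conditions do not involve the marked points. So $N_T(l)$ is the cellular chain complex of a space $Z_T\times\Delta^{l_1}\times\dots\times\Delta^{l_n}$, where $Z_T$ is a space of $n$-tuples of colourings. We prove that $Z_T$ is contractible by induction on $m$. For $m=1$ it is a point.

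Let $i$ be the first top vertex of $T$, so that every arrow involving $i$ leaves $i$. Erase the colour $i$ and close up the gaps. This gives a point of $Z_{T\setminus i}$. The positions and lengths of the erased intervals form a finitely supported probability measure on $[0,m-1]$ in each direction. These data determine the original point.

Let $D^p$ be the convex hull of the support in direction $p$. Let $[a_j^p,b_j^p]$ be the convex hull of colour $j$ after the erasure. Then:

- $i$ precedes $j$ in word $p$ exactly when $\max D^p\le a_j^p$;
- $i$ follows $j$ in word $p$ exactly when $\min D^p\ge b_j^p$;
- $i$ is small for $j$ exactly when no $D^p$ contains an interval of colour $j$ of positive length.

All three properties persist when the $D^p$ shrink. So we may contract each measure affinely to its barycentre $z^p$ while staying in $Z_T$.

Now $i$ is small for every $j$, so the conditions of level $0$ hold wherever the points $z^p$ lie. A condition $i\to_pj$ with $p\ge1$ reads
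$$z^p\le a_j^p,\quad\text{or}\quad z^q\notin(a_j^q,b_j^q)\ \text{ for some }q>p .$$
Move $z^1$ linearly to $0$, then $z^2$, and so on. This condition is unaffected before step $p$, preserved during step $p$, and automatic afterwards.

Both deformations are continuous. On a closed cell they produce words of bounded length, whose interval lengths vary continuously. At the end, each colouring begins with all of colour $i$. Thus the identity of $Z_T$ is homotopic to a map that factors through $Z_{T\setminus i}$, which is contractible by induction. ∎

*Proof of Theorem C.* Put $Q_T=\operatorname{Hom}_{\Delta^n}(\delta,N_T(\bullet))$. The inequality for $\mu(x\circ_jy)$ shows that these complexes form a $\mathsf T_{n+1}^{\rm pr}$-suboperad of $\mathcal Q_n$.

Product totalization preserves levelwise quasi-isomorphisms and commutes with homotopy colimits over finite posets. So Lemma 6.3 shows that $Q_T\to\Bbbk$ is a quasi-isomorphism. Applying (5.1) to each $N(I;l)$ shows that $\operatorname{hocolim}_TQ_T\to\mathcal Q_n(I)$ is one too.

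Proposition 5.2 now gives a quasi-isomorphism $J_{n+1}\to\mathcal Q_n$. The action on $CH(A)$ was constructed in §6.2. ∎

### 6.4. Comparison with $\Theta_n$-cochains

The complexes of [PS, Sh] are indexed by Joyal's category $\Theta_n$ rather than by grids. Let $g:\Delta^n\to\Theta_n$ send $l$ to the grid shape of size $l$.

For $\theta=[r](\theta_1,\dots,\theta_r)$, consider the multisimplicial set $\Theta_n(g(-),\theta)$. In first degree $l_1$, it is a disjoint union, indexed by the maps $[l_1]\to[r]$, of products of the corresponding sets for the $\theta_j$. By induction it is weakly equivalent to $\Delta^r$, and hence contractible. So $g$ is homotopy initial, and $CH(A)$ computes the homotopy limit of any $\Theta_n$-diagram that restricts to $Y$.

For a strict dg 2-category, the $\Theta_2$-diagram of [PS] restricts to $Y$. Their complex is obtained by applying $\operatorname{Hom}(\mathcal P,-)$, where $\mathcal P(\theta)$ is the Moore complex of the presheaf represented by $\theta$. Filtering by $l_1$ in the same way shows that $\mathcal P$ is a projective resolution of the constant diagram.

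Their complex is therefore quasi-isomorphic to $CH(A)$. Since $J_3$ is cofibrant, its action transfers to their complex over a field. This is their conjecture for strict dg 2-categories, and in particular for strict monoidal dg categories.
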